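# Sharp relaxation of a rarefied gas in a vessel: from free molecular flow to the Boltzmann equation near vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cutoff Boltzmann equation in a bounded $C^1$ domain of $\mathbb R^3$ has a unique global solution for every small nonnegative initial datum, and that the solution converges to a steady state determined by its mass $m$. The wall may be diffuse, Maxwell or Cercignani–Lampis. Its temperature may have arbitrarily large variations, and the normalised datum need not be close to a Maxwellian. The rate is $e^{-\lambda mt}(1+t)^{-3}$ for every $\lambda$ below an explicit collision frequency, and both the power and this threshold are optimal. The proof rests on the exact asymptotics of the collisionless flow: we obtain the rate $t^{-d}$ without loss in general domains, and its leading term. We also characterise the data that relax at a given power rate for the general diffuse walls of Lods and Mokhtar-Kharroubi.

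## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ be a bounded connected $C^1$ domain with outward normal $n_x$ and diameter $D$. Let $\Gamma_\pm=\{(x,v):x\in\partial\Omega,\ \pm v\cdot n_x>0\}$. We study

$$\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{\Gamma_-}=H(F|_{\Gamma_+})\tag{1.1}$$

for $d=3$, and the collisionless problem $Q=0$ for all $d\ge2$.

We write $\int g$ for the total mass of $g$ and $\|g\|_1$ for its $L^1$ norm. We put $\langle t\rangle=1+t$ and $\langle v\rangle=1+|v|$. Suprema are essential suprema.

**The wall.** The boundary operator is

$$Hf(x,v)=\beta(x)f\big(x,v-2(v\cdot n_x)n_x\big)+\int_{u\cdot n_x>0}\mathbf k(x,v,u)f(x,u)\,u\cdot n_x\,du,$$

with $\beta,\mathbf k\ge0$ measurable. Fix $a>0$ and put $\mu(v)=e^{-a|v|^2}$. We call $H$ *admissible* if the following hold.

* **(H1)** $\beta(x)+\int_{v\cdot n_x<0}\mathbf k(x,v,u)|v\cdot n_x|\,dv=1$, and $\beta\le\beta_0<1$.
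* **(H2)** For each $R$, the kernel $\mathbf k$ has a positive lower bound on $\{|u|,|v|\le R\}$.
* **(H3)** $\mathbf k(x,v,u)\le(1-\beta(x))\mathcal M_x(v)\omega(u)$ for radial functions satisfying $\mathcal M_x\le C\mu$ and $1\le\omega(u)\le e^{a'|u|^2}$, with $0\le a'<a$. Moreover $\beta_0\Lambda<1$, where $\Lambda=\sup_x\int_{v\cdot n_x>0}\mathcal M_x\,\omega\;v\cdot n_x\,dv$.

Let the wall temperature $\theta$ be any measurable function with $0<\inf\theta\le\sup\theta<\infty$, and let $a<1/(2\sup\theta)$. We check in §4.1 that two classical laws are admissible:

* Maxwell's law with any accommodation coefficient bounded away from zero, including diffuse reflection;
* the Cercignani–Lampis law with any coefficients $(r_\perp,r_\parallel)\in(0,1]\times(0,2)$.

**Collisions.** We take $Q(F,F)=Q^+(F,F)-F\nu(F)$, where

$$Q^+(f,g)=\int_{\mathbb R^3\times S^2}B\,f(v')g(v_*')\,dv_*\,de,\qquad \nu(g)=\int_{\mathbb R^3\times S^2}B\,g(v_*)\,dv_*\,de .$$

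Here $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|e$ and $B=|v-v_*|^\gamma\,\mathsf b\big(e\cdot\frac{v-v_*}{|v-v_*|}\big)$. We assume that $0\le\gamma\le1$ and that $\mathsf b\ge0$ is bounded with positive integral. Hard spheres are included.

**Norms.** Let $w(v)=e^{a_1|v|^2}$ with $a_1=(a+a')/2$. Define

$$\|g\|_\mu=\sup\frac{|g|}{\mu},\qquad g^*(v)=\sup_{x\in\Omega,\ |u|=|v|}|g(x,u)|,\qquad\|g\|_*=\int_{\mathbb R^d}g^*w\,dv .$$

The norm $\|\cdot\|_*$ controls the $L^1$ norm. It also controls every velocity moment, uniformly in $x$.

**Two semigroups.** Let $U(t)$ be the collisionless semigroup. Let $A(t)$ be the semigroup obtained by setting $\mathbf k=0$; it describes the particles that the wall has not yet scattered. Explicitly,

$$A(t)g=\sigma_t\;g\circ Z_t .$$

Here $Z_t$ is the backward specular billiard flow, and $\sigma_t(x,v)$ is the product of the values of $\beta$ at its reflections up to time $t$. Note that $\sigma_t(x,v)=\sigma_1(x,tv)$.

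### 1.2 Results

**Theorem 1 (free molecular flow).** *Let $d\ge2$ and let $H$ be admissible. Then $U(t)$ has a unique invariant probability density $\Psi$, and $C^{-1}\mathbf 1_{|v|\le1}\le\Psi\le C\mu$. Put $Pf=(\int f)\Psi$. If $\|f\|_\mu<\infty$ and $g=f-Pf$, then*

$$\|U(t)g\|_*\le C\langle t\rangle^{-d}\|g\|_\mu,\qquad\|U(t)g-(I-P)A(t)g\|_1\le C\langle t\rangle^{-d-1}\|g\|_\mu .\tag{1.2}$$

*If also $g(x,re)\to g_0(x,e)$ as $r\downarrow0$ for almost every $(x,e)\in\Omega\times S^{d-1}$, then*

$$\lim_{t\to\infty}t^d\|U(t)f-Pf\|_1=\iint|g_0|L\,dx\,de+\Big|\iint g_0L\,dx\,de\Big|,\tag{1.3}$$

*where $L(x,e)=\int_0^\infty\sigma_1(x,-re)\,r^{d-1}dr>0$.*

For example, if $\Omega$ is convex, $\beta=0$ and $g$ is continuous at $v=0$, the limit is

$$|\Omega|\Big(\int_\Omega|g(x,0)|\,dx+\Big|\int_\Omega g(x,0)\,dx\Big|\Big).$$

For the main theorem, let $d=3$ and put

$$\nu_*=\operatorname*{ess\,inf}_{x\in\Omega}\ \nu(\Psi)(x,0)>0 .$$

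This is the least collision frequency of a particle at rest in the collisionless steady state. A *solution* of (1.1) is a solution along characteristics (§4.2) for which $\|F(t)\|_\mu$ is locally bounded in time.

**Theorem 2 (Boltzmann equation).** *Let $d=3$, let $H$ be admissible, and let $0<\lambda<\nu_*$. There are $\varepsilon_0,C>0$ such that the following holds for every $F_0\ge0$ with $\varepsilon:=\|F_0\|_\mu\le\varepsilon_0$. Put $m=\int F_0$.*

*(i) Problem (1.1) has a unique global solution with $F(0)=F_0$, and $0\le F(t)\le C\varepsilon\mu$.*

*(ii) There is a stationary solution $F_m$ of mass $m$, depending only on $m$, with $0\le F_m\le Cm\mu$ and $\|F_m-m\Psi\|_*\le Cm^2$. The difference $h=F-F_m$ satisfies*

$$\|h(t)\|_\mu+\langle t\rangle^3\|h(t)\|_*\le Ce^{-\lambda mt}\|h(0)\|_\mu .\tag{1.4}$$

*In particular, every stationary solution with $0\le F\le\varepsilon_0\mu$ is one of the $F_m$.*

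*(iii) Put $A_m(t)g=\exp\big(-\int_0^t\nu(F_m)\circ Z_s\,ds\big)A(t)g$. Then*

$$\|h(t)-(I-P)A_m(t)h(0)\|_1\le C\big(\varepsilon+\langle t\rangle^{-1}\big)^{3/4}\,e^{-\lambda mt}\langle t\rangle^{-3}\|h(0)\|_\mu .$$

*The rate is optimal. A bound $\|h(t)\|_1\le Ce^{-\lambda_1mt}\langle t\rangle^{-q}\|h(0)\|_\mu$, uniform over small data, is false if $q>3$ and $\lambda_1\ge0$. It is also false if $q=3$ and $\lambda_1>\nu_*$.*

By scaling, Theorem 2 applies to the equation with collision term $Q/\mathrm{Kn}$ and to an arbitrary datum $F_0\ge0$, as soon as $\mathrm{Kn}\ge\|F_0\|_\mu/\varepsilon_0$.

The last result concerns the general diffuse walls of Lods and Mokhtar-Kharroubi [LM], whose kernels may be singular at $v=0$. Their Question 1 asks which data relax at which rate. Let $t_+(x,v)$ be the forward exit time from $\Omega$.

**Theorem 3.** *In the setting of [LM], assume their Assumptions 1.1 and 1.2. Assume also that, for some $p>1$ and all $\delta>0$,*

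$$\|\mathbf 1_{|v|\le\delta}H\|_{L^1(\Gamma_+)\to L^1(\Gamma_-)}\le C\delta^p .$$

*For $f\in L^1$ put $g=f-Pf$ and $\phi(t)=\int\mathbf 1_{t_+>t}\,|g|$.*

*(i) For $0<q\le p$, we have $\|U(t)f-Pf\|_1=O(t^{-q})$ if and only if $\phi(t)=O(t^{-q})$. For $q<p$, the same holds with $o$ in place of $O$.*

*(ii) If $\phi$ is regularly varying with index greater than $-p$, then*

$$\|U(t)f-Pf\|_1\sim\phi(t)+\Big|\int\mathbf 1_{t_+>t}\,g\Big| .$$

*(iii) If $\int\mathbf 1_{|v|\le\delta}|f|=O(\delta^{p-1})$, then $\|U(t)f-Pf\|_1=O(t^{1-p})$.*

### 1.3 Previous results and what is new

**Collisionless gas.** The rate $t^{-d}$ was observed numerically in [TAG], and a first rigorous rate was proved in [AG]. Yu [Yu] and Kuo–Liu–Tsai [KLT1, KLT2] obtained $t^{-d}$ for diffuse reflection in slabs and balls.

In general $C^2$ domains, the best results are due to Bernou [B1, B2] and Bernou–Fournier [BF]. They give $t^{-d}$ in $L^1$ up to a logarithm or an arbitrarily small power. Jin and Kim [JK] proved pointwise decay of moments, also with a loss, in strictly convex domains.

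For general diffuse walls, [LM] proved the rate $o(t^{-N_H})$, where the integer $N_H$ measures the integrability that $H$ gains at $v=0$. For the Maxwellian wall $N_H=d-1$, and they stated a conjecture that would give $t^{-d+\delta}$.

Theorem 1 removes the loss, holds in $C^1$ domains with discontinuous temperature, and identifies the leading term. The tail bound in Theorem 3 always holds with $p=N_H+1$, and it holds with $p=d+1$ for the Maxwellian wall.

**Boltzmann equation.** In the whole space, global existence near vacuum follows from dispersion [IS]. In a closed vessel there is no dispersion. If the wall is not isothermal, the H-theorem gives no Lyapunov functional either.

To our knowledge, all previous stability theorems for (1.1) are perturbations of a global Maxwellian:

* Isothermal walls are treated in [Gu], and in [DW] for large amplitudes that are small in $L^2$.
* Small temperature variations are treated in [EGKM, DHWZ] for diffuse walls, and in [Me] for Maxwell walls.
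* The Cercignani–Lampis law is treated in [Ch], for small temperature variations and coefficients close to $(1,1)$.
* At large Knudsen number, [Yu, KLT2, Ku] prove exponential stability in symmetric domains, again for small temperature variations and small perturbations.

Arbitrary wall temperatures were reached for the *linear* Boltzmann equation in [B3]. Stationary solutions at large Knudsen number go back to Maslova [Ma], and we claim no priority for their existence alone.

The new content of Theorem 2 is global existence and convergence far from any Maxwellian, in general domains and with the optimal rate. We do not treat Knudsen numbers of order one, and our constants are not explicit.

**Method.** Section 2 proves a renewal theorem in the spirit of Sarig [Sa] and Gouëzel [Go], which turns mixing without a rate into the sharp rate. Sections 3 and 4 apply it. Section 5 uses the time integrability of the collisionless flux. As in [KLT2], the loss term serves there as a damping of slow particles.

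## 2. A renewal principle

**Lemma 2.1.** *Let $\mathcal B$ be a Banach space and $p>1$. Let $R_k$, $k\ge1$, be operators on $\mathcal B$ with $\sum_{k>n}\|R_kb\|\le C\langle n\rangle^{-p}\|b\|$ for all $n\ge0$. Define $T_0=I$ and $T_n=\sum_{k=1}^nT_{n-k}R_k$. If $T_n\to\Pi$ in operator norm, then*

$$\|T_{n+1}-T_n\|\lesssim\langle n\rangle^{-p},\qquad\|T_nb\|\lesssim\langle n\rangle^{-p}\|b\|\quad\text{when }\Pi b=0 .$$

*Proof.* For a sequence of operators $S=(S_n)_{n\ge0}$, put

$$|S|_0=\sup_{\|b\|\le1}\sum_n\|S_nb\|,\qquad|S|_p=\sup_n\langle n\rangle^p\|S_n\| .$$

The first norm is submultiplicative for convolution. For the second,

$$|S*S'|_p\lesssim|S|_p\sum_n\|S_n'\|+|S'|_p\sum_n\|S_n\| ,$$

so $\mathcal A=\{S:|S|_p<\infty\}$ is a Banach algebra. Moreover

$$\sum_n\|S_n\|\le\sum_n\min\big(|S|_0,\ |S|_p\langle n\rangle^{-p}\big)\lesssim|S|_0^{1-1/p}|S|_p^{1/p}.$$

Hence $|S*S|_p\lesssim|S|_0^{1-1/p}|S|_p^{1+1/p}$. Apply this to $S^{*j}$, take $j$-th roots and let $j\to\infty$ (Brandenburg's trick [Br]). It follows that the spectral radius of $S$ in $\mathcal A$ is at most $|S|_0$.

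We now construct an approximate inverse of $I-R$. Letting $n\to\infty$ in the definition of $T_n$ gives $\Pi\sum_kR_k=\Pi$. For $0<r<1$, put

$$\Delta_n=T_n-\Pi,\qquad S_n=\Pi+r^n\Delta_n,\qquad E=S*(I-R)-I .$$

Then $E_0=0$. For $n\ge1$ we have $\Delta_n=\sum_{k=1}^n\Delta_{n-k}R_k-\Pi\sum_{k>n}R_k$, and therefore

$$E_n=(1-r^n)\,\Pi\sum_{k>n}R_k-\sum_{k=1}^nr^{n-k}(1-r^k)\Delta_{n-k}R_k .$$

Thus $E\in\mathcal A$. Since $\sum_kk\|R_kb\|\lesssim\|b\|$ and $\|\Delta_n\|\to0$,

$$|E|_0\lesssim\sum_n(1-r^n)\langle n\rangle^{-p}+(1-r)\sum_nr^n\|\Delta_n\|\longrightarrow0\qquad(r\uparrow1).$$

Fix $r$ with $|E|_0<1$. Then $(I+E)^{-1}\in\mathcal A$. As $T$ is the convolution inverse of $I-R$, we get $T=(I+E)^{-1}*S$. The increments of $S_n$ decay exponentially, and so does $S_n$ on $\ker\Pi$. Both claims follow. ∎

**Proposition 2.2.** *Let $U(t)$ be a positive, mass-preserving semigroup on an $L^1$ space, with $U(t)f\to Pf=(\int f)\Psi$ for every $f$. Let $A(t)$ be a semigroup with $0\le A(t)\le U(t)$, and put $K=U(1)-A(1)$. Let $\mathcal B$ be a Banach space continuously embedded in $L^1$. Assume, for some $p>1$, that*

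*(a) $\|A(n)b\|_1+\sum_{k\ge n}\|KA(k)b\|_{\mathcal B}\lesssim\langle n\rangle^{-p}\|b\|_{\mathcal B}$;*

*(b) $KU(n)\to KP$ in the operator norm of $\mathcal B$.*

*Then $\|KU(n)-KP\|_{\mathcal B\to\mathcal B}\lesssim\langle n\rangle^{1-p}$. Suppose moreover that $\int g=0$ and that $g_k:=KA(k-1)g\in\mathcal B$ for all $k\ge1$. Then, for $1\le n\le t<n+1$,*

$$\|U(t)g-(I-P)A(t)g\|_1\lesssim\sum_{k=1}^n\|g_k\|_{\mathcal B}\sum_{i=n-k}^n\langle i\rangle^{-p}+n^{1-p}\|A(n)g\|_1+\big\|KA(n)|g|\big\|_1 .\tag{2.1}$$

*Proof.* Put $R_k=KA(k-1)$, $T_0=I$ and $T_n=KU(n-1)$. Expanding $(A(1)+K)^n$ according to the first or the last factor $K$ gives

$$U(n)=A(n)+\sum_{k=1}^nU(n-k)R_k=\sum_{l=0}^nA(n-l)T_l .\tag{2.2}$$

By the first identity, Lemma 2.1 applies with $\Pi=KP$. Summing the increments of $T_n$ proves the first claim.

Put $W_n=U(n)-P$. The convolution of two $O(\langle n\rangle^{-p})$ sequences is $O(\langle n\rangle^{-p})$. So the second identity, (a) and Lemma 2.1 give

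$$\|(W_{n+1}-W_n)b\|_1\lesssim\langle n\rangle^{-p}\|b\|_{\mathcal B},$$

and the same bound for $\|W_nb\|_1$ when $\int b=0$. A general $b$ is the sum of an element of zero mass and a multiple of a fixed element of mass one. Summing increments for the latter, we obtain

$$\|W_nb\|_1\lesssim\langle n\rangle^{-p}\|b\|_{\mathcal B}+\langle n\rangle^{1-p}\Big|\int b\Big| .$$

Since $\sum_{k\le n}\int g_k=-\int A(n)g$, the first identity in (2.2) becomes

$$U(n)g-(I-P)A(n)g=\sum_{k=1}^n(W_{n-k}-W_n)g_k+W_n\sum_{k=1}^ng_k .$$

This proves (2.1) for $t=n$. For $t=n+s$, apply $U(s)$ and use $\|(U(s)-A(s))f\|_1\le\|K|f|\|_1$, valid for $0\le s\le1$. ∎

## 3. Proof of Theorem 3

In this section $A(t)$ is the absorbing semigroup. Let $M_z:L^1(\Gamma_-)\to L^1(\Gamma_+)$ be transport along one free flight, multiplied by $e^{-z\tau}$, where $\tau$ is the flight time.

The assumptions of [LM] include that $HM_0H$ is weakly compact and that $\int_{\mathbb R}\|(M_{1+i\eta}H)^N\|\,d\eta<\infty$ for some $N$. We may take $N\ge4$. We use three results from that paper.

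* Theorem 1.4: $U(t)$ is positive and mass-preserving, and $U(t)f\to Pf$ for all $f\in L^1$.
* Theorem 3.4 and Remark 3.5: $U=\sum_{k\ge0}U_k$, where $U_0=A$ and $U_k$ describes $k$ rebounds. The Laplace transforms of $U_{k+1}$ and of its incoming trace are $\Xi_zH(M_zH)^kG_z$ and $H(M_zH)^kG_z$. The operators $\Xi_z$ and $G_z$ have norm at most one on $\operatorname{Re}z=1$.
* Lemmas 2.6 and 3.7: $\|U_k(t)f\|_1\le C_kt^{-1}\|(1+|v|^{-1})f\|_1$ for $t\ge1$.

By domination, $(M_zH)^2$ is weakly compact for $\operatorname{Re}z\ge0$. Hence $(M_zH)^4$ is compact, by the Dunford–Pettis property. The operator $M_1H$ strictly decreases the mass of every nonzero positive function. By the Krein–Rutman theorem, its spectral radius is less than one.

We apply Proposition 2.2 with the norm

$$\|b\|_{\mathcal B}=\|b\|_1+\sup_{\delta>0}\delta^{-p}\|\mathbf 1_{|v|\le\delta}b\|_1 .$$

**Hypothesis (a).** Let $f\ge0$. The mass of $\mathbf 1_{|v|\le\delta}Kf$ is at most the mass emitted with speed at most $\delta$ during $[0,1]$. This is at most

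$$e\,\big\|\mathbf 1_{|v|\le\delta}H(I-M_1H)^{-1}G_1f\big\|\lesssim\delta^p\|f\|_1 .$$

So $K:L^1\to\mathcal B$ is bounded. Also $K$ vanishes on functions supported in $\{t_+>1\}$. Therefore

$$\|KA(k)f\|_{\mathcal B}\lesssim\int\mathbf 1_{k<t_+\le k+1}|f| .\tag{3.1}$$

Since $t_+\le D/|v|$, hypothesis (a) follows.

**Hypothesis (b).** The remainder $S_N=\sum_{k>N}U_k$ has Laplace transform $\Xi_zH(M_zH)^N(I-M_zH)^{-1}G_z$. On $\operatorname{Re}z=1$ this operator is compact and its norm is integrable. By Laplace inversion $S_N(t)$ is compact, as noted in [LM, Remark 3.10]. Now

$$\|U(t+s)-P\|_{\mathcal B\to L^1}\lesssim\|(U(s)-P)S_N(t)\|_{L^1\to L^1}+t^{-1}.$$

Let $s\to\infty$ and then $t\to\infty$. This proves (b).

**Conclusion.** Insert (3.1) into (2.1) and exchange the sums:

$$\|U(t)g-(I-P)A(t)g\|_1\lesssim\sum_{l=0}^n\langle n-l\rangle^{-p}\big(\phi(l)-\phi(n+1)\big)+n^{1-p}\phi(n).\tag{3.2}$$

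The right side is $\lesssim\phi(n/2)+n^{-p}\sum_{l\le n}\phi(l)$. Also $\|A(t)g\|_1=\phi(t)$. This gives the "if" parts of (i). Conversely, $U(t)g=A(t)g$ on $\{\sigma_t=1\}$, and $A(t)g$ vanishes elsewhere. Hence $\|U(t)g\|_1\ge\phi(t)$.

In case (ii), the right side of (3.2) is $o(\phi(n))$. For $l\le n/2$ this holds because the index exceeds $-p$ and $p>1$. For $l>n/2$ it follows by dominated convergence, since $\phi(n/2)\lesssim\phi(n)$ and $\phi(n-i)/\phi(n+1)\to1$ for each $i$. The function $A(t)g$ is supported in $\{|v|\le D/t\}$, where $\Psi$ has mass $o(1)$. Thus

$$\|(I-P)A(t)g\|_1=\phi(t)+\Big|\int A(t)g\Big|+o(\phi(t)),$$

which proves (ii).

Finally, $K\Psi=\Psi-A(1)\Psi$ belongs to $\mathcal B$. So $\|A(n)\Psi\|_1=\sum_{k\ge n}\|A(k)K\Psi\|_1\lesssim n^{1-p}$, and (iii) follows from (i). ∎

## 4. Free flow with admissible walls

### 4.1 The examples

For Maxwell's law, $\mathbf k=(1-\beta)\mathcal M_x$, where $\mathcal M_x$ is the Maxwellian of temperature $\theta(x)$ and unit flux. Taking $\omega=1$ gives $\Lambda=1$, and (H1)–(H3) hold.

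For the Cercignani–Lampis law, $\beta=0$. Put $s_\perp=\sqrt{1-r_\perp}$ and $s_\parallel=1-r_\parallel$. Up to a normalising factor bounded above and below, the kernel is

$$\exp\Big(-\frac{|v_\perp|^2+s_\perp^2|u_\perp|^2}{2\theta(1-s_\perp^2)}-\frac{|v_\parallel-s_\parallel u_\parallel|^2}{2\theta(1-s_\parallel^2)}\Big)\;I_0\Big(\frac{s_\perp|u_\perp||v_\perp|}{\theta(1-s_\perp^2)}\Big),$$

and it satisfies (H1); see [B2, Ch]. The Bessel function obeys $1\le I_0(y)\le e^y$. The lower bound gives (H2).

For $|s|<1$ and $\zeta=2a\theta\in(0,1)$,

$$\frac{|v-su|^2}{2\theta(1-s^2)}=a(|v|^2-|u|^2)+\frac{\zeta|u-sv|^2+(1-\zeta)|v-su|^2}{2\theta(1-s^2)} .$$

The last quadratic form is positive definite, uniformly in $x$. Apply this to $(|v_\perp|,|u_\perp|)$ and to $(v_\parallel,u_\parallel)$. We obtain $\mathbf k\le Ce^{-a|v|^2+a'|u|^2}$ for some $a'<a$, which is (H3) with $\beta_0=0$.

### 4.2 Characteristics

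We use three standard geometric facts; compare [LM, Proposition 2.4 and §6.1].

**(G1)** Almost every free flight is transversal at both ends. Flights and specular reflections preserve $|v\cdot n_x|\,dS\,dv$. Along flights, $dx\,dv=|v\cdot n_x|\,dS\,dv\,ds$.

**(G2)** Let $V_\delta(x)=\{u:\ u\cdot n_x\ge\delta,\ |u|\le1/\delta\}$. The backward flight time from $(x,u)$ with $u\in V_\delta(x)$ lies in $[t_\delta,D/\delta]$. Here $t_\delta>0$ is independent of $x$, by uniform continuity of the normal.

**(G3)** Put $\mathcal J(x,y)=|(x-y)\cdot n_x|\,|(x-y)\cdot n_y|$ if the open segment $(x,y)$ lies in $\Omega$, and $\mathcal J(x,y)=0$ otherwise. Parametrise $u=(x-y)/\tau$ by the starting point $y$ and the duration $\tau$ of the flight. Then $u\cdot n_x\,du=\tau^{-d-2}\mathcal J(x,y)\,d\tau\,dS(y)$.

Follow the specular billiard backwards from a point $(x,v)$ of $\Omega\times\mathbb R^d$ or of $\Gamma_+$. Let $0<\tau_1<\tau_2<\cdots$ be the reflection times. Let $x_i$ be the reflection points and $v_i$ the velocities leaving them. Then $\tau_i=\ell_i/|v|$ with $\ell_i\le iD$, and $x_i,\ell_i$ depend only on $x$ and $v/|v|$. Put

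$$\pi_i=\beta(x_1)\cdots\beta(x_{i-1})\,(1-\beta(x_i)),\qquad\text{so that}\quad\sum_{\tau_i\le t}\pi_i=1-\sigma_t .$$

For the rest of the paper, fix $c>0$ with $\beta_0\le e^{-8cD}$. Then

$$\pi_i\lesssim e^{-8cDi},\qquad\sigma_t\lesssim e^{-8ct|v|}.\tag{4.1}$$

Consider $\partial_tf+v\cdot\nabla_xf=S$ with wall law $H$ and $f(0)=g$. Integrating along flights and iterating the specular term gives

$$f=f^0+\mathcal Ef,\qquad f^0(t)=A(t)g+\int_0^tA(t-s)S(s)\,ds,\tag{4.2}$$

$$\mathcal Ef(t,x,v)=\sum_{\tau_i\le t}\frac{\pi_i}{1-\beta(x_i)}\int_{u\cdot n_{x_i}>0}\mathbf k(x_i,v_i,u)f(t-\tau_i,x_i,u)\,u\cdot n_{x_i}\,du .$$

Define the weighted flux

$$J_f(t,x)=\int_{u\cdot n_x>0}|f(t,x,u)|\,\omega(u)\,u\cdot n_x\,du,\qquad j_f(t)=\sup_{x\in\partial\Omega}J_f(t,x).$$

A *solution* is a function that satisfies (4.2) almost everywhere, both inside and on $\Gamma_+$, and has $j_f$ locally bounded. By (G1), all these compositions respect null sets. By (H3),

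$$|\mathcal Ef(t,x,v)|\le\sum_{\tau_i\le t}\pi_i\,\mathcal M_{x_i}(v)\,J_f(t-\tau_i,x_i).\tag{4.3}$$

Integrating first in the speed, and using $\sum_{i\ge2}\pi_i\le\beta_0$, we get

$$\int_{u\cdot n_x>0}\sum_{i\ge2}\pi_i\,\mathcal M_{x_i}(u)\,\omega(u)\,u\cdot n_x\,du\le\beta_0\Lambda<1 .\tag{4.4}$$

Because of this bound, we never need to differentiate the billiard map.

**Lemma 4.1.** *If $j_{f^0}$ is bounded on $[0,T]$, then $f=f^0+\mathcal Ef$ has a unique solution, and it is nonnegative if $f^0$ is. If $T\le1$, every $f$ with bounded flux and $|f|\le|f^0|+\mathcal E|f|$ satisfies $\sup_{[0,T]}j_f\lesssim\sup_{[0,T]}j_{f^0}$.*

*Proof.* Give outgoing traces the norm $\sup_te^{-\alpha t}j_f(t)$. By (4.3) and (4.4), the positive operator $\mathcal E$ has norm at most

$$\beta_0\Lambda+C\sup_x\int_{u\cdot n_x>0}\mu\,\omega\,e^{-\alpha\tau_1}\,u\cdot n_x\,du .$$

By (G2), this is less than one for large $\alpha$. ∎

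Speeds are constant along the billiard flow, so

$$j_{f^0}(t)\lesssim\int\Big(g^*e^{-8ct|v|}+\int_0^tS^*(s)\,e^{-8c(t-s)|v|}ds\Big)\omega|v|\,dv .\tag{4.5}$$

Since $\int_0^1\langle v\rangle e^{-8cs|v|}ds\lesssim1$, the functions in Lemma 4.1 satisfy

$$\sup_{t\le1}\|f(t)\|_\mu\lesssim\|g\|_\mu+\sup_{t\le1}\big\|S(t)/\langle v\rangle\big\|_\mu .\tag{4.6}$$

The traces of a solution are integrable. Hence (G1) and (H1) give $\int f(t)=\int g+\int_0^t\int S$. The solutions with $S=0$ therefore define a positive, mass-preserving semigroup $U(t)$, which extends to $L^1$. Duhamel's formula holds, including on $\Gamma_+$, by superposition and uniqueness.

### 4.3 Boundedness and mixing

The next lemma is an $L^1$–$L^\infty$ estimate in the spirit of [Gu, JK].

**Lemma 4.2.** *If $f(t)=U(t)g$, then $j_f(t)\lesssim\langle t\rangle^{-1}\|g\|_\mu+\|g\|_1$. Consequently $\|U(t)g\|_\mu\lesssim\|g\|_\mu$ for all $t\ge0$.*

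*Proof.* Let $\|g\|_\mu=1$. For $0<\vartheta\le1$, put

$$\psi(t)=(1+\vartheta t)^{-1}+\|g\|_1,\qquad M=\sup_{t\le T}\frac{j_f(t)}{\psi(t)}<\infty .$$

We bound $M$ independently of $T$. We have $\psi(t-\tau)\le(1+\vartheta\tau)\psi(t)$ and $\tau_i\le iD/|u|$. So (4.1)–(4.3) give, on $\Gamma_+$,

$$|f(t,x,u)|\lesssim(1+M)\,\psi(t)\,(1+|u|^{-1})\,\mu(u).$$

It follows that velocities $u\notin V_\delta(x)$ contribute at most $\eta(\delta)(1+M)\psi(t)$ to $J_f(t,x)$, where $\eta(\delta)\to0$ as $\delta\to0$.

For $u\in V_\delta(x)$, use (4.2). The term $A(t)g$ contributes at most $C\psi(t)$. By (4.4), the terms with $i\ge2$ contribute at most $(\beta_0\Lambda+C\vartheta)M\psi(t)$. By (G2) and (G3), the term with $i=1$ contributes at most

$$C_\delta\int_{(t-D/\delta)_+}^t\int_{\partial\Omega}J_f(s,y)\,dS(y)\,ds .$$

Split $J_f(s,y)$ with a second parameter $\delta'$. The velocities outside $V_{\delta'}(y)$ give at most $C_\delta\,\eta(\delta')(1+M)\psi(t)$.

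Particles that arrive with velocity in $V_{\delta'}(y)$ during an interval $(s_0,s_0+t_{\delta'})$ have been in free flight since time $s_0$. By (G1), they contribute at most $C_{\delta'}\|f(s_0)\|_1\le C_{\delta'}\|g\|_1$ on each such interval. Altogether,

$$M\le\big(\beta_0\Lambda+C\vartheta+\eta(\delta)+C_\delta\,\eta(\delta')\big)M+C_{\delta,\delta'} .$$

Choose $\vartheta$, then $\delta$, then $\delta'$, so that the bracket is less than one. The last claim follows from (4.3). ∎

The next proof is a Doeblin argument. Chains of mutually visible points are used in the same way in [Ev, B1].

**Lemma 4.3.** *There is a unique invariant probability density $\Psi$. It satisfies $\mathbf 1_{|v|\le1}\lesssim\Psi\lesssim\mu$, and*

$$\sup_{\|g\|_\mu\le1}\|U(t)g-Pg\|_1\longrightarrow0 .$$

*Proof. Step 1: visibility.* Write $x\sim y$ if $\mathcal J(x,y)>0$. By transversality this is an open condition, so $\mathcal J$ is lower semicontinuous. By (G3), every point is related to some point. The classes of the equivalence relation generated by $\sim$ are therefore open and closed in $\partial\Omega$.

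Suppose that a class $\Sigma$ has nonempty complement $\Sigma'$. Since $\Omega$ is connected, some $z\in\Omega$ is equidistant from $\Sigma$ and $\Sigma'$. The largest ball in $\Omega$ centred at $z$ touches the boundary at some $x\in\Sigma$ and some $y\in\Sigma'$. The normals at these points are radial, so $x\sim y$. This is a contradiction.

Thus any two boundary points are joined by a finite chain. The iterated kernels $\mathcal J^{(N)}$ are lower semicontinuous, and are positive at pairs joined by a chain of length $N$. By compactness, $\sum_{1\le N\le N_0}\mathcal J^{(N)}$ has a positive lower bound for some $N_0$.

*Step 2: a lower bound.* Let $g\ge0$, $f(t)=U(t)g$ and $R\ge1$. Put

$$\mathcal I(t,x)=\int_{u\cdot n_x>0,\ |u|\le R}f(t,x,u)\,u\cdot n_x\,du .$$

By (H2), the incoming trace is at least $c_R\,\mathcal I$ for $|v|\le R$. By (G3),

$$\mathcal I(t,x)\ge c_R\int_D^t\int_{\partial\Omega}\tau^{-d-2}\mathcal J(x,y)\,\mathcal I(t-\tau,y)\,dS(y)\,d\tau\qquad(t\ge D).$$

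The $N$-th convolution power of $\tau^{-d-2}\mathbf 1_{\tau\ge D}$ is bounded below on compact subsets of $(ND,\infty)$. Iterate the inequality $N$ times and sum over $N\le N_0$. With $T_R=(N_0+R+3)D$ and $t\in[T_R-2D,T_R]$, this gives

$$\mathcal I(t,x)\ge c_R'\int_0^{RD}\!\!\int_{\partial\Omega}\mathcal I\,dS\,ds\ge c_R'\int\mathbf 1_{1/R\le|v|\le R}\,g .\tag{4.7}$$

Consequently,

$$U(T_R)g\ge c_R''\,\mathbf 1_{1/2\le|v|\le1}\int\mathbf 1_{1/R\le|v|\le R}\,g .$$

*Step 3: convergence.* Let $\int g=0$ and $\|g\|_\mu\le1$. Suppose that $f=U(t)g$ has $\|f\|_1\ge\zeta>0$. By Lemma 4.2, $|f|\le C\mu$. So there is $R=R(\zeta)$ such that $f_+$ and $f_-$ each have mass at least $\zeta/4$ in $\{1/R\le|v|\le R\}$. Step 2 then gives

$$\|U(T_R)f\|_1\le\|f\|_1-c(\zeta),\qquad c(\zeta)>0 .$$

This can happen only a bounded number of times. Hence $\|U(t)g\|_1\to0$, uniformly in $g$.

Apply this to $U(s)g-g$, where $g\le C\mu$ is a probability density. Then $U(t)g$ is Cauchy in $L^1$, and its limit $\Psi\le C\mu$ is invariant. The stated convergence follows. By density, $U(t)\to P$ strongly on $L^1$, which gives uniqueness.

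For $g=\Psi$, the function $\mathcal I$ is independent of $t$. So (4.7) and (H2) give the lower bound on $\Psi$. ∎

### 4.4 The sharp rate

We apply Proposition 2.2 with $p=d+1$. Let $\mathcal B$ be the space of functions with $|b|\le C(1-\sigma_1)\mu$, normed by the least such $C$. By (4.3) and Lemma 4.1,

$$\|Kg\|_{\mathcal B}\lesssim\sup_{[0,1]}j_{U(\cdot)g}\lesssim\sup_{[0,1]}j_{A(\cdot)g}.\tag{4.8}$$

Let $\|b\|_{\mathcal B}\le1$. Then

$$|A(t)b|\le(\sigma_t-\sigma_{t+1})\mu=\mu\sum_i\pi_i\,\mathbf 1\{\ell_i/(t+1)\le|v|<\ell_i/t\}.\tag{4.9}$$

Integrate first in the speed and use (4.1). This gives

$$\|A(t)b\|_1\lesssim\langle t\rangle^{-d-1},\qquad j_{A(\cdot)b}(t)\lesssim\langle t\rangle^{-d-2}.$$

Together with (4.8), this proves hypothesis (a). Applying Lemma 4.2 from time $n/2$, we get

$$\|KU(n)(b-Pb)\|_{\mathcal B}\lesssim n^{-1}+\|U(n/2)(b-Pb)\|_1 .$$

Hypothesis (b) now follows from Lemma 4.3.

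The following estimate is the input to the nonlinear problem. Define

$$\Theta_t(g)=\int g^*(v)\,\frac{w(v)}{\langle v\rangle}\Big(\langle t\rangle^{-d}+e^{-ct|v|}\Big)dv .$$

**Proposition 4.4.** *If $\int g=0$ and $\Theta_0(g)<\infty$, then $j_{U(\cdot)g}(t)\lesssim\Theta_t(g)$.*

*Proof.* By (4.5) and (4.8), the functions $g_k=KA(k-1)g$ satisfy

$$\|g_k\|_{\mathcal B}\lesssim\int g^*\,\omega\,|v|\,e^{-8c(k-1)|v|}\,dv .\tag{4.10}$$

By (2.2),

$$b_n:=KU(n-1)g=\sum_{k=1}^n(T_{n-k}-KP)g_k-\Big(\int A(n)g\Big)K\Psi .$$

Proposition 2.2 gives $\|T_l-KP\|\lesssim\langle l\rangle^{-d}$. Splitting the sum at $k-1=n/2$, we find

$$\sum_{k=1}^n\langle n-k\rangle^{-d}|v|\,e^{-8c(k-1)|v|}\lesssim\langle v\rangle\big(n^{-d}+e^{-4cn|v|}\big).$$

Since $\omega\langle v\rangle\lesssim w/\langle v\rangle$, it follows that $\|b_n\|_{\mathcal B}\lesssim\Theta_{4n}(g)$.

Now $U(n)g=A(n)g+\sum_{l=1}^nA(n-l)b_l$. Use (4.9) and split the sum at $l=n/2$:

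$$(U(n)g)^*\lesssim g^*e^{-8cn|v|}+\mu\,\Theta_{2n}(g)+\mu\,e^{-4cn|v|}\,\Theta_0(g).$$

Therefore $\int(U(n)g)^*\omega|v|\,dv\lesssim\Theta_{2n}(g)$. By Lemma 4.1 and (4.5), this bounds the flux on $[n,n+1]$ for $n\ge1$. On $[0,1]$ the claim follows directly from the same two results. ∎

**Proof of Theorem 1.** The statements about $\Psi$ are in Lemma 4.3. Let $\int g=0$ and $\|g\|_\mu=1$. Proposition 4.4 gives $j_{U(\cdot)g}(t)\lesssim\langle t\rangle^{-d}$. Splitting (4.3) at $\tau_i=t/2$ gives

$$(U(t)g)^*\lesssim\mu\,\big(\langle t\rangle^{-d}+e^{-4ct|v|}\big).$$

This proves the first bound in (1.2).

By (4.10), $\|g_k\|_{\mathcal B}\lesssim k^{-d-1}$. In (2.1), the inner sum is $O(kn^{-d-1})$ for $k\le n/2$, and $O(\langle n-k\rangle^{-d})$ for all $k$. Since $d\ge2$, every term of (2.1) is $O(n^{-d-1})$. This proves the second bound.

By (G1) and scaling,

$$t^d\int A(t)g=\iint g(x,v/t)\,\sigma_1(x,-v)\,dx\,dv\longrightarrow\iint g_0L\,dx\,de .$$

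The same holds for $|A(t)g|=A(t)|g|$. Outside $\{|v|\le t^{-1/2}\}$, the function $A(t)g$ has $L^1$ norm $o(t^{-d})$. Inside this set, $\Psi$ has mass $o(1)$. Hence

$$\|(I-P)A(t)g\|_1=\|A(t)g\|_1+\Big|\int A(t)g\Big|+o(t^{-d}),$$

and (1.3) follows. ∎

## 5. The Boltzmann equation

From now on $d=3$. Recall that $\int Q(F,F)\,dv=0$.

### 5.1 Three lemmas

For radial $g\ge0$, the function $\mathcal Lg=Q^+(\mu,g)+Q^+(g,\mu)+\mu\,\nu(g)$ is radial.

**Lemma 5.1.** *We have $\mathcal Lg\lesssim\langle v\rangle\mu\,\|g\|_\mu$ and $\|\mathcal Lg\|_*\lesssim\|g\|_*$. For $|v|\le1$,*

$$\mathcal Lg(v)\lesssim\int g(u)\Big(\langle u\rangle+\frac1{\max(|u|,|v|)}\Big)du .\tag{5.1}$$

*Proof.* The claims are clear for $\mu\,\nu(g)$. For the gain terms we may take $\mathsf b=1$, and then $Q^+$ is symmetric. The first bound follows from $Q^+(\mu,\mu)=\mu\,\nu(\mu)$.

For the second we use a Povzner-type angular average. Put $E=|v|^2+|v_*|^2$. Then $|v'|^2=E/2+y\cdot e$ for a vector $y$ with $|y|\le E/2$. Therefore

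$$\int_{S^2}w(v')\,de=4\pi\,e^{a_1E/2}\,\frac{\sinh(a_1|y|)}{a_1|y|}\lesssim\frac{w(v)w(v_*)}{1+E}.$$

Since $|v-v_*|^\gamma\lesssim1+E$, the weak form of $Q^+$ gives $\|Q^+(\mu,g)\|_*\lesssim\|\mu\|_*\|g\|_*$.

For (5.1), use Carleman's representation (see [Vi]):

$$Q^+(\mu,g)(v)=C\int\frac{g(u)}{|u-v|}\int_{(z-v)\perp(u-v)}|z-u|^{\gamma-1}\mu(z)\,dz\,du .$$

The integral over the plane is uniformly bounded, because $|z-u|\ge|z-v|$ and $-1\le\gamma-1\le0$. By Newton's theorem, the mean of $|u-v|^{-1}$ over the sphere $|u|=r$ is $1/\max(r,|v|)$. ∎

**Lemma 5.2.** *Let $f$ be a bounded solution of (4.2) with $S=N-qf$. Assume $|q|\lesssim\langle v\rangle$ and $q\ge\kappa-c|v|$ for some $\kappa\ge0$. Then*

$$f^*(t)\lesssim g^*e^{-(\kappa+c|v|)t}+\int_0^te^{-(\kappa+c|v|)(t-s)}N^*(s)\,ds+\mu\sup_{s\le t}e^{-(\kappa+c|v|)(t-s)}j_f(s),$$

*with a constant independent of $q$ and $\kappa$.*

*Proof.* Use an integrating factor along each flight. This gives (4.2) with $N$ in place of $S$, where each contribution created at time $s$ is multiplied by $\exp(-\int_s^tq)$. The integral is taken along the billiard trajectory. By (4.1) and $|v|\tau_i\le iD$,

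$$\sigma_{t-s}\,e^{-\int_s^tq}\lesssim e^{-(\kappa+c|v|)(t-s)},\qquad\pi_i\,e^{-\int_{t-\tau_i}^tq}\lesssim e^{-cDi}\,e^{-(\kappa+c|v|)\tau_i}.\tag{5.2}$$

Now apply (4.3) to each wall term. ∎

**Lemma 5.3.** *If $F_0\ge0$ and $\|F_0\|_\mu$ is small, then (1.1) has a solution on $[0,1]$ with $0\le F\le C_0\|F_0\|_\mu\,\mu$. It depends Lipschitz continuously on $F_0$ in $\|\cdot\|_\mu$, and it is the only solution with this datum.*

*Proof.* By (4.6) and Lemma 5.1, the map sending $F$ to the solution with source $Q(F,F)$ is a contraction on a ball of radius $C_0\|F_0\|_\mu$. This gives existence and Lipschitz dependence.

The negative part of $F$ vanishes at $t=0$ and satisfies $F_-\le HF_-$ on $\Gamma_-$. Along flights,

$$(\partial_t+v\cdot\nabla_x)F_-\le C\|F\|_\mu\|F_-\|_\mu\,\langle v\rangle\mu .$$

So (4.6) gives $\sup_t\|F_-\|_\mu\lesssim\|F_0\|_\mu\sup_t\|F_-\|_\mu$, and hence $F_-=0$.

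For any two solutions $F,G$, the difference $h=F-G$ has source

$$Q(F,F)-Q(G,G)=\mathcal Nh-\nu(G)h,\qquad\mathcal Nh=Q^+(F,h)+Q^+(h,G)-F\nu(h).\tag{5.3}$$

Here $(\mathcal Nh)^*\le(\|F\|_\mu+\|G\|_\mu)\,\mathcal Lh^*$. Suppose that $G\ge0$ and $h(0)=0$. Lemma 4.1 and (4.5) give $\sup_{[0,t]}j_h\lesssim\int_0^t\|h\|_*\,ds$. Lemma 5.2 with $\kappa=0$ then gives $\|h(t)\|_*\lesssim\int_0^t\|h\|_*\,ds$. By Gronwall's lemma, $h=0$. ∎

### 5.2 The stability estimate

Fix $\lambda<\lambda'<\nu_*$.

**Proposition 5.4.** *For each $M$ there are $\varepsilon_1,C_1>0$ with the following property. Let $F,G$ be solutions on $[0,T]$ with the same mass $m>0$. Assume that, on this interval,*

$$\|F\|_\mu\le\varepsilon\le\varepsilon_1,\qquad\|G\|_\mu\le Mm,\qquad\nu(G)\ge\lambda'm-c|v| .$$

*Then $h=F-G$ satisfies*

$$\|h(t)\|_\mu+\langle t\rangle^3\big(\|h(t)\|_*+j_h(t)\big)\le C_1e^{-\lambda mt}\|h(0)\|_\mu .$$

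*Proof.* Note that $m\lesssim\varepsilon$. Put $f=e^{\lambda mt}h$. By (5.3), its source is $N-qf$, where $N=\mathcal Nf$ and $q=\nu(G)-\lambda m$. We have

$$q\ge\kappa-c|v|\quad\text{with }\kappa=(\lambda'-\lambda)m,\qquad|q|\lesssim m\langle v\rangle .$$

Both $f$ and its source have zero mass. Put $\delta=\|h(0)\|_\mu$ and define the finite quantities

$$X=\sup_{t\le T}\big(\|f(t)\|_\mu+\langle t\rangle^3\|f(t)\|_*\big),\qquad Y_0=\sup_{t\le T}j_f(t),\qquad Y=\sup_{t\le T}\langle t\rangle^3j_f(t).$$

*Step 1: collisions.* Lemma 5.1 gives

$$N^*(s)\lesssim\varepsilon X\langle v\rangle\mu,\qquad\|N(s)\|_*\lesssim\varepsilon X\langle s\rangle^{-3}.$$

For $|v|\le1$, it also gives

$$N^*(s,v)\lesssim\varepsilon X\min\big(\langle s\rangle^{-2},\ \langle s\rangle^{-3}|v|^{-1}\big).$$

To obtain the first entry of the minimum, split (5.1) at $|u|=1/\langle s\rangle$. Use $\|f\|_\mu$ below this speed and $\|f\|_*$ above it.

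Put $\rho_0(t,v)=\int_0^te^{-c(t-s)|v|}N^*(s,v)\,ds$. We claim that

$$\|\rho_0(t)\|_\mu+\langle t\rangle^3\|\rho_0(t)\|_*\lesssim\varepsilon X .\tag{5.4}$$

For the first norm, the time integral gains a factor $1/|v|$ when $|v|\ge1$, and $\langle s\rangle^{-2}$ is integrable when $|v|\le1$. For the second norm, the region $|v|\ge1$ contributes at most $C\varepsilon X\int_0^te^{-c(t-s)}\langle s\rangle^{-3}ds$. The region $|v|\le1$ contributes at most $C\varepsilon X$ times

$$\int_0^{t/2}\langle s\rangle^{-2}\langle t-s\rangle^{-3}ds+\int_{t/2}^t\langle s\rangle^{-3}\langle t-s\rangle^{-2}ds\lesssim\langle t\rangle^{-3}.$$

This proves (5.4).

*Step 2: the interior.* In Lemma 5.2, split the supremum at $s=t/2$. This gives

$$f^*(t)\lesssim(\delta+Y_0)\,\mu\,e^{-(\kappa+c|v|)t/2}+Y\langle t\rangle^{-3}\mu+\rho(t),\tag{5.5}$$

where $\rho(t)=\int_0^te^{-(\kappa+c|v|)(t-s)}N^*(s)\,ds\le\rho_0(t)$. Since $Y_0\le Y$,

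$$X\lesssim\delta+Y+\varepsilon X .\tag{5.6}$$

*Step 3: the flux.* By Duhamel's formula and Proposition 4.4,

$$j_f(t)\lesssim\delta\langle t\rangle^{-3}+\int_0^t\Theta_{t-s}(N(s))\,ds+m\int_0^t\langle t-s\rangle^{-3}\|f(s)\|_*\,ds+m\int_0^t\big\|e^{-c(t-s)|v|}f(s)\big\|_*\,ds .$$

The first two integral terms are $\lesssim\varepsilon X\langle t\rangle^{-3}$, by Step 1 and the definition of $X$. In the last one, insert the three terms of (5.5).

* The first contributes $\lesssim(\delta+Y_0)\langle t\rangle^{-3}\,m\int_0^te^{-\kappa s/2}ds\lesssim(\delta+Y_0)\min(1,mt)\langle t\rangle^{-3}$.
* The second contributes $\lesssim mY\langle t\rangle^{-3}$.
* For the third, Fubini's theorem gives $m\int_0^te^{-c(t-s)|v|}\rho(s)\,ds\le(m/\kappa)\rho_0(t)$. By (5.4), it contributes $\lesssim\varepsilon X\langle t\rangle^{-3}$.

We have proved

$$\langle t\rangle^3j_f(t)\lesssim\delta+\varepsilon(X+Y)+\min(1,mt)\,Y_0 .\tag{5.7}$$

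The last coefficient is not small, so we use (5.7) twice. First divide by $\langle t\rangle^3$. Since $\min(1,mt)\langle t\rangle^{-3}\le m$, we get $Y_0\lesssim\delta+\varepsilon(X+Y)$. Substituting this into (5.7) gives $Y\lesssim\delta+\varepsilon(X+Y)$. Together with (5.6), this yields $X+Y\lesssim\delta$ when $\varepsilon_1$ is small. ∎

### 5.3 A reference solution

**Lemma 5.5.** *There are $M,m_0>0$ such that, for $0<m\le m_0$, the solution with $G(0)=m\Psi$ is global and satisfies*

$$0\le G\le Mm\mu,\qquad\nu(G)\ge\lambda'm-c|v|,\qquad|G-m\Psi|\lesssim m^2(1+|v|^{-1})\mu .$$

*Proof.* Suppose that $0\le G\le Mm\mu$ on $[0,T]$, with $M\ge1$. The implicit constants below do not depend on $M$, $m$ or $T$.

The function $h=G-m\Psi$ has zero initial datum. Its source $Q(G,G)$ has zero mass and is bounded by $CM^2m^2\langle v\rangle\mu$. Proposition 4.4 gives

$$j_h\lesssim M^2m^2\int_0^\infty\langle s\rangle^{-3}ds\lesssim M^2m^2 .$$

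By (4.1)–(4.3),

$$|h|\lesssim M^2m^2(1+|v|^{-1})\mu .\tag{5.8}$$

Fix $\lambda''\in(\lambda',\nu_*)$. If $\gamma>0$, then $|\nu(\Psi)(x,v)-\nu(\Psi)(x,0)|\lesssim|v|^\gamma$. If $\gamma=0$, then $\nu(\Psi)$ does not depend on $v$. In both cases $\nu(\Psi)\ge\lambda''-C|v|$. Hence

$$\nu(G)\ge\lambda''m-Cm|v|-CM^2m^2\langle v\rangle\ge\lambda'm-c|v|,$$

provided $m$ is small in terms of $M$. Assume also that $M^3m\le1$.

For $|v|\ge1$, (5.8) gives $G\lesssim m\mu$. For $|v|\le1$, (5.1) and (5.8) give

$$Q^+(G,G)\lesssim m^2+Mm\,\mathcal Lh^*\lesssim m^2 .$$

Apply Lemma 5.2 to $G$, with $N=Q^+(G,G)$, $q=\nu(G)$ and $\kappa=\lambda'm$. Since $j_G\lesssim m$, we get $G\lesssim m+m^2/\kappa\lesssim m$ for $|v|\le1$.

Thus $\|G\|_\mu\le C_2m$ on $[0,T]$, with $C_2$ independent of $M$. We may assume $C_2\ge\max(1,\|\Psi\|_\mu)$. Choose $M=C_0C_2$, and then choose $m_0$. If $\|G(n)\|_\mu\le C_2m$, Lemma 5.3 extends $G$ to time $n+1$ with the bound $Mm$. The argument above improves this bound to $C_2m$. Induction on $n$ completes the proof. ∎

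### 5.4 Proof of Theorem 2

The case $m=0$ is trivial, so let $m>0$.

**Parts (i) and (ii).** Apply Proposition 5.4 to $G(\cdot+s)$ and $G$, with $G$ from Lemma 5.5. This gives

$$\|G(t+s)-G(t)\|_\mu\lesssim me^{-\lambda mt},\qquad\text{uniformly in }s\ge0 .$$

So $G(t)$ converges to a limit $F_m$. The limit is stationary by the continuous dependence in Lemma 5.3. It has mass $m$ and inherits the three bounds of Lemma 5.5. In particular $\|F_m-m\Psi\|_*\lesssim m^2$.

Now let $F_0$ be as in the theorem. On any interval $[0,T]$ on which $\|F\|_\mu\le\varepsilon_1$, Proposition 5.4 applies with $G=F_m$. It gives (1.4), and hence $\|F\|_\mu\le C_3\varepsilon$ with $C_3$ independent of $T$. Take $\varepsilon_0$ so small that $C_0C_3\varepsilon_0\le\varepsilon_1$ and Lemma 5.3 applies to data of size $C_3\varepsilon_0$. Induction over unit time intervals then proves (i) and (ii).

**Part (iii).** By (ii), we may assume $t\ge4$. Put $\delta=\|h(0)\|_\mu$ and

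$$\xi=\varepsilon+\langle t\rangle^{-1},\qquad T=\xi^{-1/4},\qquad s=t-T,\qquad\Delta=\delta\,e^{-\lambda mt}\langle t\rangle^{-3}.$$

Then $1\le T\le t/2$ and $mT\lesssim1$. Hence $\|h\|_*\lesssim\Delta$ on $[s,t]$. By (5.3) and Duhamel's formula,

$$\|h(t)-U(T)h(s)\|_1\lesssim\varepsilon T\Delta .$$

The integrating-factor formula in the proof of Lemma 5.2 gives

$$h(s)=g+r_1+r_2+r_3,\qquad g=A_m(s)h(0).$$

Here $r_1$ is the contribution of $\mathcal Nh$. The term $r_2$ collects the wall terms with $s/2<\tau_i\le s$, and $r_3$ those with $\tau_i\le s/2$.

By (5.4), $\|r_1\|_1\lesssim\varepsilon\Delta$. By (5.2) and Proposition 5.4, the $i$-th wall term is bounded by

$$C\delta\,e^{-\lambda ms}e^{-cDi}\langle s-\tau_i\rangle^{-3}\mu .$$

Thus $\|r_3\|_\mu\lesssim\Delta$, and Theorem 1 gives $\|(U(T)-P)r_3\|_1\lesssim T^{-3}\Delta$. The substitution $|v|=\ell_i/\tau$ gives

$$\|r_2\|_1\lesssim\delta e^{-\lambda ms}\sum_ii^3e^{-cDi}\int_{s/2}^s\tau^{-4}\langle s-\tau\rangle^{-3}d\tau\lesssim\Delta/t .$$

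Finally, $g^*\lesssim\delta\mu\,e^{-\lambda ms-cs|v|}$. By (4.10),

$$\|(U(T)-A(T))g\|_1\le\sum_{0\le k\le T}\big\|KA(k)|g|\big\|_1\lesssim T\Delta/t .$$

Since $0\le\nu(F_m)\lesssim m\langle v\rangle$, we also have $\|(A(T)-A_m(T))g\|_1\lesssim mT\Delta$.

Now $U(T)h(s)=(I-P)U(T)h(s)$, and $A_m(T)g=A_m(t)h(0)$. Adding the estimates,

$$\|h(t)-(I-P)A_m(t)h(0)\|_1\lesssim(\xi T+T^{-3})\Delta=2\xi^{3/4}\Delta .$$

**Optimality.** Fix a ball $O\subset\Omega$ and a small $r>0$. Let $\chi$ be the indicator function of $O\times\{|v|\le r\}$, and take

$$F_0=\Big(1-\int\chi\Big)F_m+m\chi .$$

For $r$ small, independently of $m$, this datum is nonnegative and has mass $m$. It satisfies $\|F_0\|_\mu\lesssim m$, and $h(0)\ge m/2$ where $\chi=1$.

Fix $\tau>0$, put $t=\tau/m$, and let $m\to0$. Consider the set $\{x\in O,\ x-tv\in O\}$, which has measure $|O|^2t^{-3}$. Its trajectories stay in $O$, and along them

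$$\nu(F_m)=m\big(\nu(\Psi)(\cdot,0)+o(1)\big)$$

uniformly. Also $|PA_m(t)h(0)|\lesssim mt^{-3}$ pointwise. Integrating over this set and using (iii), we get

$$\liminf_{m\to0}\frac{t^3}{m}\|h(t)\|_1\ge\frac12\iint_{O\times O}\exp\Big(-\tau\int_0^1\nu(\Psi)\big((1-s)x+sy,0\big)\,ds\Big)dx\,dy .$$

If $x$ and $y$ are independent and uniform in $O$, then $(1-s)x+sy$ lies in $O$ and has density at most $8/|O|$. By Jensen's inequality, the right side is therefore at least $\frac12|O|^2e^{-\tau\bar\nu}$, where

$$\bar\nu=\nu_*+\frac8{|O|}\int_O\big(\nu(\Psi)(x,0)-\nu_*\big)\,dx .$$

This lower bound is positive and $\|h(0)\|_\mu\lesssim m$, which excludes $q>3$. If the bound holds with $q=3$, letting $\tau\to\infty$ gives $\lambda_1\le\bar\nu$. By Lebesgue's differentiation theorem, $O$ can be chosen so that $\bar\nu$ is arbitrarily close to $\nu_*$. Hence $\lambda_1\le\nu_*$. ∎
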